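\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{cite}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\NW{\mathrm{NW}}
\def\NC{\mathrm{NC}}

\begin{document}
\title[A short proof of the Lin--Kim identity]{A short proof of the Lin--Kim identity on $k$-noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\NC_m^{(k)}(t)$ and $\NW_m^{(k)}(t)$ count, by number of blocks, the partitions of
$\{1,\ldots,m\}$ that avoid $k$-crossings and enhanced $k$-crossings, respectively.
Lin and Kim showed that
$$
\NC_{n+1}^{(k)}(t)=t\sum_{i=0}^n\binom{n}{i}\NW_{i}^{(k)}(t)\qquad(k\geq2)
$$
by an algorithm that repeatedly rewires crossings. We observe that the reduction of Chen,
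Deng and Du is enough: shorten every arc by one unit and delete the nodes at which a loop
appears. This single bijection proves the identity for all $k\geq2$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Crossings in set partitions come in two versions, usual and enhanced. Both were studied
by Chen, Deng, Du, Stanley and Yan~\cite{chen} through tableaux and by
Krattenthaler~\cite{kr} through fillings of Ferrers shapes, and the partitions avoiding
$3$-crossings of either kind were counted by Bousquet-M\'elou and Xin~\cite{bx}. The
purpose of this note is to give a short, self-contained proof of the following relation
between the two versions.

\begin{theorem}[Lin and Kim~\cite{lk}]\label{thm:main}
Write $|P|$ for the number of blocks of a partition~$P$. Let $\NC_m^{(k)}(t)$
(resp.~$\NW_m^{(k)}(t)$) be the sum of $t^{|P|}$ over all partitions $P$ of
$[m]:=\{1,\ldots,m\}$ having no $k$-crossing (resp.~no enhanced $k$-crossing).
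Then, for all $n\geq0$ and $k\geq2$,
\begin{equation}\label{eq:main}
\NC_{n+1}^{(k)}(t)=t\sum_{i=0}^n\binom{n}{i}\NW_{i}^{(k)}(t).
\end{equation}
\end{theorem}

The empty set has one partition, with no blocks, so $\NW_0^{(k)}(t)=1$. The remaining
terms are defined as follows.

\begin{Def}[Arcs and crossings]\label{def:cross}
An {\em arc} of a partition of a finite set of integers is a pair $(i,j)$, $i<j$, of
consecutive elements of one block. Arcs $(i_1,j_1),\ldots,(i_k,j_k)$ form an
{\em enhanced $k$-crossing} if
\begin{equation}\label{eq:cross}
i_1<i_2<\cdots<i_k\leq j_1<j_2<\cdots<j_k,
\end{equation}
and a {\em $k$-crossing} if moreover $i_k<j_1$.
\end{Def}

In~\cite{lk} each singleton block also carries a loop. This makes no difference to the
theorem, because for $k\geq2$ the inequalities~\eqref{eq:cross} force $i_r<j_r$ for every $r$.

For $k=2$ and $t=1$, identity~\eqref{eq:main} is Donaghey's formula~\cite{do} expressing
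Catalan numbers by Motzkin numbers. Lin~\cite{lin} treated $k=3$, $t=1$ and conjectured the
case $t=1$ for every~$k$. That case has a simple bijective proof, found by Gil and
Tirrell~\cite{gt} and by Lin and Kim~\cite[Section~2]{lk}, but the bijection does not respect
the weight $t^{|P|}$. For general $t$, Lin and Kim~\cite[Section~3]{lk} built a different
bijection, which depends on $k$. It iterates two operations on extremal crossings, and two
technical lemmas are needed to control the crossings that these operations create. This is the
only earlier proof of the full identity that we know of.

The proof below needs no iteration, choice of crossings or case analysis, and its
ingredients are not new. The shift $(i,j)\mapsto(i,j-1)$ is the {\em reduction algorithm} of
Chen, Deng and Du~\cite{cdd}. In proving their Corollary~3.4 they apply it to noncrossing
partitions, delete the resulting loops, and obtain the case $k=2$ of~\eqref{eq:main}
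coefficient by coefficient. Our map is theirs, applied to arbitrary partitions. That the
shift turns $k$-crossings into enhanced $k$-crossings was used by Jin, Qin and
Reidys~\cite{jqr} (see also Kasraoui~\cite{kas}), and it underlies the proofs for $t=1$
cited above. In particular, the part $A=[n]$ of the bijection in Theorem~\ref{thm:bij}
appears in~\cite{jqr} and in~\cite[Section~3]{gt}. Our contribution is to notice that these
ideas together yield the weighted identity for every $k$.

Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:final} compares it
with the known bijections and records a $q$-analogue.

\section{Bijective proof of~\eqref{eq:main}}\label{sec:proof}

We prove the following statement.

\begin{theorem}\label{thm:bij}
For each $n\geq0$ there is a bijection $\Theta\colon P\mapsto(A,Q)$ from the partitions $P$
of $[n+1]$ to the pairs consisting of a subset $A\subseteq[n]$ and a partition $Q$ of $A$,
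such that
\begin{enumerate}
\item[(a)] $|P|=|Q|+1$;
\item[(b)] for every $k\geq2$, the number of $k$-crossings of $P$ equals the number of
enhanced $k$-crossings of $Q$.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, condition~\eqref{eq:cross} involves only the
order of the elements, so the partitions of a set $A$ with no enhanced $k$-crossing have total
weight $\NW_{|A|}^{(k)}(t)$. Hence (a) and (b) give
$$
\NC_{n+1}^{(k)}(t)=\sum_{A\subseteq[n]}t\,\NW_{|A|}^{(k)}(t)
=t\sum_{i=0}^n\binom{n}{i}\NW_i^{(k)}(t).
$$

\subsection{Partitions as diagrams}
A {\em diagram} on a finite set $X$ of integers, called {\em nodes}, is a set of pairs
$(i,j)\in X\times X$ with $i\leq j$, no two of which have the same left end~$i$ or the same
right end~$j$. The pairs are again called arcs, and an arc $(a,a)$ is a {\em loop}. We use the
standard encoding of a partition by its arcs.

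\begin{Fact}\label{fact}
Taking the set of arcs is a bijection from the partitions of $X$ to the loopless diagrams
on $X$. A partition of $X$ with $e$ arcs has $|X|-e$ blocks.
\end{Fact}

\begin{proof}
An element has at most one successor and at most one predecessor in its block, so the arcs
of a partition form a loopless diagram. Conversely, the connected components of a loopless
diagram are increasing paths, possibly with a single node, and they are the blocks of the
unique partition with these arcs. Finally, a block of size $b$ has $b-1$ arcs.
\end{proof}

\subsection{The bijection $\Theta$}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Identify partitions with loopless diagrams by Fact~\ref{fact}. The map $\Theta$ is the
composite of two steps.
\begin{enumerate}
\item {\bf Shorten the arcs.} Let $D=\{(i,j-1):(i,j)\text{ is an arc of }P\}$. Since
$1\leq i<j\leq n+1$ is equivalent to $1\leq i\leq j-1\leq n$, the map $P\mapsto D$ is a
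bijection from the loopless diagrams on $[n+1]$ to all diagrams on $[n]$.
\item {\bf Delete the loops with their nodes.} Let $A=\{a\in[n]:(a,a)\notin D\}$, and let
$Q$ consist of the arcs of $D$ that are not loops. A loop $(a,a)$ uses $a$ both as a left end
and as a right end, so no other arc of $D$ touches $a$. Thus $Q$ is a loopless diagram on~$A$,
that is, a partition of~$A$. The map $D\mapsto(A,Q)$ is a bijection: its inverse adds to $Q$ a
loop at each node of $[n]\setminus A$.
\end{enumerate}

To prove (a), let $P$ have $e$ arcs, and let $\ell$ of them become loops in $D$. Then $Q$ has
$n-\ell$ nodes and $e-\ell$ arcs, so by Fact~\ref{fact},
$$
|Q|=(n-\ell)-(e-\ell)=n-e=|P|-1.
$$

To prove (b), note that $i_k<j_1$ is equivalent to $i_k\leq j_1-1$. Therefore step~(1) matches
the $k$-crossings of $P$ with the $k$-tuples of arcs of $D$ that satisfy~\eqref{eq:cross}.
For $k\geq2$ such a tuple contains no loop, since~\eqref{eq:cross} has a strict inequality
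between $i_r$ and $j_r$ for every $r$. So these tuples are exactly the enhanced $k$-crossings
of $Q$.
\end{proof}

\begin{example}\label{ex}
Take $n=8$ and $P=\{\{1,5\},\{2,7,8\},\{3,4,9\},\{6\}\}$, as in Fig.~\ref{fig}. Loops appear
at $3$ and $7$, so
$$
A=\{1,2,4,5,6,8\}\quad\text{and}\quad Q=\{\{1,4,8\},\{2,6\},\{5\}\}.
$$
Four blocks become three, and the $3$-crossing $(1,5),(2,7),(4,9)$ becomes the enhanced
$3$-crossing $(1,4),(2,6),(4,8)$.
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.9]
\begin{scope}
\node at (0,0) {$P$};
\foreach \x in {1,...,9} {\fill (\x,0) circle (2pt); \node[below] at (\x,0) {\small$\x$};}
\foreach \x/\y in {1/5,2/7,4/9} {\draw (\x,0) to[bend left=45] (\y,0);}
\foreach \x/\y in {3/4,7/8} {\draw[red,thick] (\x,0) to[bend left=60] (\y,0);}
\end{scope}
\begin{scope}[yshift=-2.1cm]
\node at (0,0) {$D$};
\foreach \x in {1,...,8} {\fill (\x,0) circle (2pt); \node[below] at (\x,0) {\small$\x$};}
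\foreach \x/\y in {1/4,2/6,4/8} {\draw (\x,0) to[bend left=50] (\y,0);}
\foreach \x in {3,7} {\draw[red,thick] (\x,0.18) circle (0.18);}
\end{scope}
\begin{scope}[yshift=-4.2cm]
\node at (0,0) {$Q$};
\foreach \x in {1,2,4,5,6,8} {\fill (\x,0) circle (2pt); \node[below] at (\x,0) {\small$\x$};}
\foreach \x/\y in {1/4,2/6,4/8} {\draw (\x,0) to[bend left=50] (\y,0);}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The two steps of $\Theta$.\label{fig}}
\end{figure}

\section{Final remarks}\label{sec:final}

The bijection for $t=1$ in~\cite{gt} and~\cite[Section~2]{lk} passes through the same diagram
$D$. It reads the loops of $D$ as singleton blocks and discards the nodes that meet no arc; in
Example~\ref{ex} it keeps $3$ and $7$ and discards $5$. The map $\Theta$ does the opposite.
Neither kind of node takes part in an enhanced $k$-crossing, so both choices work when $t=1$.
However, deleting a loop removes one node and one arc, and so preserves the difference that
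counts blocks.

The map $\Theta$ is not the weighted bijection of~\cite[Section~3]{lk}, but it can be put in the
same form. Adjoin the block $\{0\}\cup([n]\setminus A)$ to $Q$. The $k$-noncrossing partitions of
$[n+1]$ then correspond, with the number of blocks preserved, to the partitions of
$\{0,1,\ldots,n\}$ having no enhanced $k$-crossing among the blocks that avoid~$0$. This is the
assertion of~\cite[Theorem~3.2]{lk}.

Lin and Kim point out that~\eqref{eq:main} fails for nestings. In the present proof the
obstruction is that a loop of $D$ can be the innermost arc of a nesting, which is then lost in
step~(2). For example, $P=\{\{1,4\},\{2,3\}\}$ gives $Q=\{\{1,3\}\}$.

They also ask for a $q$-analogue of the case $k=2$ \cite[Problem~4.2]{lk}. A modest one, in which
only the binomial coefficients on the right are deformed, follows for every $k\geq2$. By
construction, $A$ is the set of $a\in[n]$ such that $a$ and $a+1$ lie in different blocks of $P$.
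Let $\sigma(P)$ be the sum of these $a$. By the $q$-binomial theorem, the $i$-subsets of $[n]$,
counted by their sums, have generating function $q^{\binom{i+1}{2}}\genfrac{[}{]}{0pt}{}{n}{i}_q$.
So Theorem~\ref{thm:bij} gives
$$
\sum_{P}t^{|P|}q^{\sigma(P)}
=t\sum_{i=0}^n q^{\binom{i+1}{2}}\genfrac{[}{]}{0pt}{}{n}{i}_q\NW_i^{(k)}(t),
$$
where $P$ runs over the partitions of $[n+1]$ with no $k$-crossing.

\end{document}
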